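\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\g}{{\mathfrak g}}

\begin{document}

\title{The Extension Problem for Poisson Hypersurfaces of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a compact Poisson manifold of corank one. We ask when $Z$ is the degeneracy locus of a generically symplectic Poisson structure whose Pfaffian vanishes on $Z$ to order $k$. For $k=1$, Guillemin, Miranda and Pires showed that this happens exactly when two classes $c_\F$ and $\sigma_\F$ vanish. We give a necessary and sufficient condition for every $k\geq2$ and classify the extensions up to isomorphism. Neither class need vanish, and every $k$ occurs as the least possible order. We also construct closed ambient manifolds: in all dimensions if $\sigma_\F=0$, and for three-dimensional $Z$ if $c_\F=0$, unless the leaves are spheres of varying area.
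\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMP}, Guillemin, Miranda and Pires carried Radko's work on Poisson surfaces \cite{Radko} over to Poisson manifolds $(M^{2n},\Pi)$ for which $\Pi^n$ vanishes transversally along a hypersurface $Z$. Such a $Z$ inherits a Poisson structure of corank one, that is, a codimension-one foliation $\F$ with a leafwise symplectic form $\sigma$. Their extension theorem says that a compact $(Z,\F,\sigma)$ arises in this way if and only if
$$c_\F=0\quad\text{and}\quad\sigma_\F=0.$$
The first condition means that $\F$ is defined by a closed one-form, and the second that $\sigma$ is the restriction of a closed two-form. Near $Z$ the extension is then determined by its modular class.\footnote{Another approach to this theorem is given by Gualtieri and Li \cite{GL}. The two classes were introduced in \cite{GMP1}.}

Here we drop transversality and solve the same problem when $\Pi^n$ vanishes along $Z$ to any finite order $k$. Two families of such structures have been studied before. The $b^k$-symplectic structures of Scott \cite{Scott} produce the same manifolds $Z$ as the case $k=1$. Bischoff and Witte \cite{BW} considered symplectic forms on the hypersurface algebroids of \cite{BPW}, and found examples with $\sigma_\F\neq0$. In their setting $\F$ is still defined by a closed one-form, with values in a flat line bundle. We assume no Lie algebroid, and this restriction on $\F$ disappears.

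Our main result, Theorem \ref{thm:main}, identifies the isomorphism classes of extensions of order $k\geq 2$ with the gauge classes of solutions of a triangular system of $k-1$ equations along the leaves of $\F$. For $k=2$ the system is linear, and an extension exists if and only if
$$\sigma_\F\in\delta\big(H^1(Z)\cup c_\F\big),$$
where $\delta$ is a connecting homomorphism. For larger $k$ it describes a connection with central curvature, with values in a nilpotent Lie algebra of Hamiltonians. It plays the part of the Maurer--Cartan equation and the extension class of \cite{BPW,BW}. Using the holonomy of this connection we show that a Reeb component rules out all orders, and that for every $k\geq3$ some five-manifold has an extension of order $k$ and none of lower order.

We then ask for $Z$ to be the whole degeneracy locus in a \emph{closed} manifold. For $k=1$ this problem was posed by Frejlich, Mart\'inez Torres and Miranda \cite{FMM}, who solved it when $\dim Z=3$ and both classes vanish. We show that at higher order one of the two hypotheses suffices. If $\sigma_\F=0$, there is a closed extension of every even order, and of every order $k\geq 2$ when $\dim Z=3$. If $c_\F=0$ and $\dim Z=3$, there is a closed extension of order at most four, unless the leaves are spheres of varying area. In that case there is no extension of any order, even near $Z$. The closed problem in odd order for $\dim Z\geq5$, and in particular for $k=1$, is not settled here.

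The paper is organized as follows. In section \ref{sec:forms} we pass from Poisson structures to two-forms with poles, and in section \ref{sec:normal} we prove a Moser theorem and a normal form for them. Section \ref{sec:extension} contains the extension theorem, section \ref{sec:holonomy} the obstructions coming from holonomy, and section \ref{sec:closed} the closed extensions. In section \ref{sec:HS} we return to hypersurface algebroids and answer Question 8.1 of \cite{BW}.

\section{Poisson structures of order $k$ and forms with poles}\label{sec:forms}

\subsection{The hypersurface}

Throughout, $Z$ is a closed, connected, oriented manifold of dimension $2n-1$, and $\pi$ is a regular Poisson structure of corank one on $Z$, with foliation $\F$ and leafwise symplectic form $\sigma$. We fix a one-form $\alpha$ with kernel $T\F$ and a vector field $X$ with $\alpha(X)=1$.

We identify leafwise forms with forms annihilated by $\iota_X$. Every form then splits as $\theta=\theta_\F+\alpha\wedge\iota_X\theta$. For a leafwise form or a function $\lambda$ we write $\lambda'=\mathcal L_X\lambda$, so that
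$$d\lambda=d_\F\lambda+\alpha\wedge\lambda'.$$
There is a unique leafwise one-form $\beta$ with $d\alpha=\beta\wedge\alpha$, and the first obstruction class is $c_\F=[\beta]\in H^1(\F)$. The sequence
$$0\to\alpha\wedge\Omega(Z)\to\Omega(Z)\to\Omega(\F)\to0$$
has a connecting homomorphism $\delta$, and we put $\sigma_\F=\delta[\sigma]$. This class vanishes if and only if $\sigma$ is the restriction of a closed form. When $\alpha$ is closed it is the second obstruction class of \cite{GMP1,GMP}.

\begin{definition}
An \textbf{extension of order $k$} of $(Z,\pi)$ is a Poisson structure $\Pi$ on a neighborhood of $Z=\{t=0\}$ in $Z\times\RR$, such that $\Pi|_Z=\pi$ and $t^{-k}\Pi^n$ is smooth and nowhere zero. An \textbf{isomorphism} of extensions is a Poisson diffeomorphism between neighborhoods of $Z$ that is the identity on $Z$ and preserves each side of $Z$.
\end{definition}

We shrink neighborhoods of $Z$ without comment. The symbol $O(t)$ stands for a smooth function or tensor all of whose coefficients vanish on $Z$.

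\subsection{The dual two-form}

We write two-forms on $\{t\neq0\}$ as $\omega=dt\wedge\nu+\omega_t$, where $\nu$ and $\omega_t$ are $t$-dependent forms on $Z$. A smooth closed two-form near $Z$ is called \textbf{negligible} if its pullback to $Z$ is zero. For example, $d\mu$ is negligible if $\mu=O(t)$. The following is a version of the Laurent expansion used in \cite{Scott}.

\begin{lemma}\label{lem:laurent}
A closed two-form $\omega$ for which $t^k\omega$ is smooth can be written uniquely as
\begin{equation}\label{eq:laurent}
\omega=d\Big(\sum_{j=1}^{k-1}t^{-j}\theta_j\Big)+\frac{dt}{t}\wedge\theta_0+\eta+B,
\end{equation}
where the $\theta_j$ and $\eta$ are forms on $Z$, the forms $\theta_0$ and $\eta$ are closed, and $B$ is negligible. In particular $t^{k-1}\omega_t$ is smooth.
\end{lemma}

\begin{proof}
Write $\nu=\sum_{j=1}^kt^{-j}\nu_j+(\text{smooth})$. We must take $\theta_0=\nu_1$ and $\theta_j=-\nu_{j+1}/j$. Closedness gives $\partial_t\omega_t=d_Z\nu$. The left side has no $t^{-1}$ term, so $d\theta_0=0$. Subtract the first two terms of (\ref{eq:laurent}) from $\omega$. The remainder is closed and has smooth $dt$-component, so by the same identity its other component has no pole. Let $\eta$ be its pullback to $Z$.
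\end{proof}

\begin{proposition}\label{prop:dual}
A closed two-form $\omega$ on $\{t\neq0\}$ is dual to an extension of order $k$ if and only if
\begin{enumerate}[(a)]
\item $t^k\omega$ is smooth, and the kernel of $t^k\nu$ at $t=0$ is $T\F$;
\item the restriction of $\omega_t$ to $\xi_t=\ker(t^k\nu)$ extends smoothly to $t=0$, where it equals $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bivector dual to $\omega$ is $\Pi=\partial_t\wedge R+\pi_t$, where $\nu(R)=1$, $\iota_R\omega_t=0$, and $\pi_t$ is dual to $\omega_t|_{\ker\nu}$. Moreover $\Pi^n=n\,\partial_t\wedge R\wedge\pi_t^{n-1}$.

Suppose that $\Pi$ is an extension of order $k$. The inverse of a skew matrix is a polynomial matrix divided by the Pfaffian, so $t^k\omega$ is smooth. For small $t$ the image of $\pi_t$ is the kernel of a smooth one-form $\alpha_t$ with $\alpha_0=\alpha$, and $t^{-k}\alpha_t(R)$ is smooth and nowhere zero. Since $\nu=\alpha_t/\alpha_t(R)$, both conditions follow.

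Conversely, (a) and (b) make $\pi_t$ smooth, with $\pi_0=\pi$. Choose a smooth $X_t$ with $t^k\nu(X_t)=1$, and define $Y_t\in\xi_t$ by $\iota_{X_t+Y_t}\omega_t|_{\xi_t}=0$. By Lemma \ref{lem:laurent}, $t^{k-1}Y_t$ is smooth. Hence $R=t^k(X_t+Y_t)=O(t)$ and $\Pi^n=nt^k\,\partial_t\wedge X_t\wedge\pi_t^{n-1}$. The Jacobi identity holds on $Z$ by continuity.
\end{proof}

From now on we also call $\omega$ an extension. For $k=1$ the proposition says that $\ker\theta_0=T\F$ and $\eta_\F=\sigma$, which is the existence criterion of \cite{GMP}.

\section{Normal forms}\label{sec:normal}

\subsection{A relative Moser theorem}

\begin{theorem}\label{thm:moser}
If $\omega$ is an extension of order $k$ and $B$ is negligible, then $\omega+B$ is an extension of order $k$, isomorphic to $\omega$.
\end{theorem}

\begin{proof}
Let $0\leq\tau\leq 1$. Adding $\tau B$ changes $t^k\nu$, and hence $\xi_t$, by a smooth multiple of $t^k$, and it changes $\omega_t$ by $O(t)$. Since $t^{k-1}\omega_t$ is smooth, the form in Proposition \ref{prop:dual}(b) changes by $O(t)$. So $\omega+\tau B$ is dual to an extension $\Pi_\tau$, depending smoothly on $\tau$.

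We have $B=d\mu$ with $\mu=\int_0^t\iota_{\partial_t}B\,dt=O(t)$. The solution of $\iota_{v_\tau}(\omega+\tau B)=-\mu$ is obtained by contracting $\Pi_\tau$ with $\mu$, so $v_\tau=O(t)$. Its flow fixes $Z$, exists up to time one near $Z$, and pulls $\omega+\tau B$ back to $\omega$.
\end{proof}

\begin{corollary}\label{cor:jet}
Two extensions of order $k$ with the same $(2k-1)$-jet along $Z$ are isomorphic.
\end{corollary}

\begin{proof}
We have $(\tilde\omega-\omega)(Y_1,Y_2)=\pm(\tilde\Pi-\Pi)(\iota_{Y_1}\tilde\omega,\iota_{Y_2}\omega)$. This is smooth, because $t^{2k}$ divides $\tilde\Pi-\Pi$. If $dt(Y_i)=0$, both one-forms have the shape $t^{-k}(f\,dt+O(t))$, and the expression is $O(t)$. So $\tilde\omega-\omega$ is negligible.
\end{proof}

\subsection{The normal form}

Let $k\geq2$, and put
$$m=k-1,\qquad A=\Big\{\frac1m,\dots,\frac{m-1}m\Big\},\qquad p=t^{-m}.$$
We use the notation $p^{j/m}=t^{-j}$ and $\log p=-m\log|t|$ on both sides of $Z$. A subscript $p$ denotes a partial derivative.

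For an extension of order $k$, the form $\theta_m$ in (\ref{eq:laurent}) has kernel $T\F$. We call the extension \textbf{positive} if $\theta_m(X)>0$. Every extension is positive for exactly one of the pairs $\pm(\alpha,X)$, so it is enough to treat positive extensions.

\begin{definition}
A \textbf{triple} $D=(\Lambda,\rho,\eta)$ consists of a sum $\Lambda=\sum_{a\in A}p^a\lambda_a$, where the $\lambda_a$ are leafwise one-forms, a closed one-form $\rho$ on $Z$, and a closed two-form $\eta$ on $Z$. We associate to it the form
\begin{equation}\label{eq:normal}
\omega_D=d(p\alpha+\Lambda)+\frac{dp}{p}\wedge\rho+\eta.
\end{equation}
The triple is a \textbf{solution} if
\begin{align}
d_\F\lambda_a-a\,\beta\wedge\lambda_a&=\sum_{b+c=1+a}b\,\lambda_b\wedge\lambda_c'\qquad(a\in A),\label{eq:E1}\\
\sigma&=\eta_\F+\rho_\F\wedge\beta-\sum_{b+c=1}b\,\lambda_b\wedge\lambda_c'.\label{eq:E2}
\end{align}
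Here and below, $b$ and $c$ run over $A$.
\end{definition}

\begin{proposition}\label{prop:normal}
\begin{enumerate}[(a)]
\item A change of the coordinate $t$ takes any positive extension $\omega$ of order $k$ to the form $\omega_D+B$, with $B$ negligible. The change depends smoothly on $\omega$, and it is the identity if $\omega$ already has this form.
\item The form $\omega_D$ is an extension of order $k$ if and only if $D$ is a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) With the notation of (\ref{eq:laurent}), let $P=\sum_{j=1}^mt^{-j}\theta_j(X)$. The function $t^mP$ is smooth and positive. So $\tilde t=t\,(t^mP)^{-1/m}$ is a new coordinate, and $P=\tilde t^{-m}$. Since $(\theta_m)_\F=0$,
$$\sum_{j=1}^mt^{-j}\theta_j=\tilde t^{-m}\alpha+\sum_{j=1}^{m-1}t^{-j}(\theta_j)_\F .$$
Expand the last sum in powers of $\tilde t$, and note that $\log|t|-\log|\tilde t|$ is smooth. This gives the first two terms of (\ref{eq:normal}) plus a smooth closed form, which we write as $\eta+B$.

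(b) Put $r=\rho(X)$. Then
\begin{equation}\label{eq:expand}
\begin{split}
\omega_D={}&dp\wedge\big((1+r/p)\alpha+\Lambda_p+\rho_\F/p\big)\\
&+\alpha\wedge(\Lambda'-p\beta+\iota_X\eta)+\eta_\F+d_\F\Lambda .
\end{split}
\end{equation}
Since $\Lambda_p=O(t)$, condition (a) of Proposition \ref{prop:dual} holds. Identify $\xi_t$ with $T\F$ by projecting along $X$. The restriction of $\omega_D$ to $\xi_t$ becomes
\begin{equation}\label{eq:restricted}
\eta_\F+d_\F\Lambda-(1+r/p)^{-1}(\Lambda_p+\rho_\F/p)\wedge(\Lambda'-p\beta+\iota_X\eta),
\end{equation}
which equals
$$\eta_\F+\rho_\F\wedge\beta+d_\F\Lambda-\beta\wedge p\Lambda_p-\Lambda_p\wedge\Lambda'+O(t).$$
Equation (\ref{eq:E1}) says that the coefficient of $p^a$ vanishes, and (\ref{eq:E2}) says that the constant term is $\sigma$.
\end{proof}

\begin{remark}
The form $\eta+d(p\alpha)$ is the one in Gotay's coisotropic embedding theorem \cite{Gotay}, used near $p=\infty$ instead of $p=0$. The splitting into directions along and across the leaves is in the spirit of Vorobjev's coupling description \cite{Vor}.
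\end{remark}

\section{The extension problem}\label{sec:extension}

\begin{definition}
Let $g$, $h_0$ and $h_a$, $a\in A$, be functions on $Z$ depending smoothly on $\tau\in[0,1]$. They define a \textbf{gauge transformation} $D_0\mapsto D_1$ of triples by the equations
\begin{equation}\label{eq:gauge}
\dot\lambda_a=d_\F h_a-ah_a\beta+Q_a,\qquad\dot\rho=dh_0,\qquad\dot\eta=d(g\alpha-h_0\beta+Q_0),
\end{equation}
where a dot denotes $d/d\tau$ and $Q_a=\sum_{b+c=1+a}(b\,h_b\lambda_c'-c\,h_b'\lambda_c)$.
\end{definition}

Since $Q_a$ involves only the $\lambda_c$ with $c>a$, these equations are solved by successive integrations in $\tau$.

\begin{theorem}\label{thm:main}\textbf{[Extension theorem]}
Let $\pi$ be a regular corank one Poisson structure on a closed, connected, oriented manifold $Z$, and let $k\geq2$.

Then $(Z,\pi)$ has a positive extension of order $k$ if and only if the equations (\ref{eq:E1}), (\ref{eq:E2}) have a solution.

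Gauge transformations take solutions to solutions, and $D\mapsto\omega_D$ induces a bijection from gauge classes of solutions to isomorphism classes of positive extensions of order $k$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:normal} and Theorem \ref{thm:moser}, every positive extension is isomorphic to $\omega_D$ for some solution $D$, and every solution gives a positive extension. It remains to compare gauge transformations with isomorphisms.

\emph{Step 1: vertical vector fields.} Call a vector field \emph{vertical} if it is $O(t)$ and lies in the span of $\partial_t$ and $X$. Fix a triple $D$. Since $\partial_p=-\frac1mt^{m+1}\partial_t$, the vertical fields are exactly the fields
$$V=(1+r/p)^{-1}\big((E-h')\,\partial_p+G_p\,X\big),$$
where $E/p$ is smooth and
$$G=h+h_0\log p+O(t),\qquad h=\sum_{a\in A}p^ah_a,$$
with $h_0,h_a\in C^\infty(Z)$. From (\ref{eq:expand}) we get
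\begin{equation}\label{eq:variation}
\iota_V\omega_D+dG=E\alpha+(\log p)\,dh_0+\Xi+O(t),
\end{equation}
where $\Xi$ is the leafwise form
$$\Xi=d_\F h+(1+r/p)^{-1}\big((E-h')(\Lambda_p+\rho_\F/p)+G_p(\Lambda'-p\beta+\iota_X\eta)\big).$$
Note that $pG_p=ph_p+h_0+O(t)$. If $E$ is smooth, say $E=g+O(t)$ with $g\in C^\infty(Z)$, it follows that
\begin{equation}\label{eq:Xi}
\begin{split}
\Xi&=d_\F h-(ph_p+h_0)\beta+h_p\Lambda'-h'\Lambda_p+O(t)\\
&=\sum_{a\in A}p^a(d_\F h_a-ah_a\beta+Q_a)-h_0\beta+Q_0+O(t).
\end{split}
\end{equation}

\emph{Step 2: gauge transformations give isomorphisms.} Let $D_\tau$ satisfy (\ref{eq:gauge}), with $D_0$ a solution. Define $V_\tau$ by taking $E=g$ and $G=h+h_0\log p$. By (\ref{eq:variation}) and (\ref{eq:Xi}),
\begin{equation}\label{eq:path}
\frac{d}{d\tau}\,\omega_{D_\tau}-\mathcal L_{V_\tau}\omega_{D_\tau}\quad\text{is negligible.}
\end{equation}
Let $\psi_\tau$ be the flow of $-V_\tau$. It fixes $Z$, so it preserves negligible forms. Hence $\psi_\tau^*\omega_{D_\tau}-\omega_{D_0}$ is negligible. By Theorem \ref{thm:moser}, $\omega_{D_\tau}$ is an extension isomorphic to $\omega_{D_0}$, and so $D_\tau$ is a solution.

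\emph{Step 3: isomorphisms give gauge transformations.} Let $\varphi$ be an isomorphism with $\varphi^*\omega_{D_0}=\omega_{D_1}$. Conjugating $\varphi$ by the dilations of $t$ deforms it to a map $(z,t)\mapsto(z,f(z)t)$ with $f>0$. Thus $\varphi$ is joined to the identity by an isotopy $\varphi_\tau$ fixing $Z$. By continuity the extensions $\varphi_\tau^*\omega_{D_0}$ are all positive.

Apply Proposition \ref{prop:normal}(a) to them. We obtain a new isotopy fixing $Z$, which pulls $\omega_{D_0}$ back to
$$\Omega_\tau=\omega_{D_\tau}+B_\tau,$$
where $B_\tau$ is negligible and $D_\tau$ is a smooth path from $D_0$ to $D_1$. So $\dot\Omega_\tau=d\iota_{W_\tau}\Omega_\tau$ with $W_\tau=O(t)$.

Near $Z$, the bivector dual to $\Omega_\tau$ maps the leafwise covectors isomorphically onto a complement of the span of $\partial_t$ and $X$, because it does so on $Z$. Hence there is a vertical field $V_\tau$ with $\iota_{W_\tau-V_\tau}\Omega_\tau=O(t)$. Since also $\iota_{V_\tau}B_\tau=O(t)$, statement (\ref{eq:path}) holds again.

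Now insert (\ref{eq:variation}) in (\ref{eq:path}) and use the uniqueness in Lemma \ref{lem:laurent}. The polar part of $E\alpha+\Xi$ must be $\dot\Lambda$, which is leafwise. So $E$ is smooth, and (\ref{eq:Xi}) applies. Comparing the polar, logarithmic and constant terms gives the three equations (\ref{eq:gauge}).
\end{proof}

For $k=2$ the set $A$ is empty, and the theorem reads as follows.

\begin{corollary}\label{cor:two}
An extension of order two exists if and only if $\sigma_\F=\delta([\rho]\cup c_\F)$ for some $[\rho]\in H^1(Z)$. In that case the isomorphism classes of positive extensions form an affine space over
$$\frac{\{(\rho,\eta)\in\Omega^1(Z)\times\Omega^2(Z):\ d\rho=0,\ d\eta=0,\ \eta_\F+\rho_\F\wedge\beta=0\}}{\{(dh,\,d(g\alpha-h\beta)):\ g,h\in C^\infty(Z)\}}.$$
\end{corollary}

\begin{corollary}\label{cor:rigid}
Suppose that the first cohomology of $d_\F-a\beta\wedge{}$ vanishes for all $a\in A$. Then an extension of order $k$ exists if and only if one of order two does. In particular, if $\F$ is a fibration over $\SSS^1$ whose fiber has $b_1=0$, an extension of some order exists if and only if $\sigma_\F=0$.
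\end{corollary}

\begin{proof}
Given a solution, let $a$ be the largest index with $\lambda_a\neq0$. By (\ref{eq:E1}) the form $\lambda_a$ is a cocycle, so $\lambda_a=-(d_\F h_a-ah_a\beta)$ for some $h_a$. The gauge transformation defined by $h_a$ alone removes $\lambda_a$ and creates no higher terms. By induction we reach $\Lambda=0$, and then the equations do not depend on $k$. For a fibration we can take $\beta=0$, and $H^1(\F)=0$ when the fiber has $b_1=0$.
\end{proof}

\begin{example}\label{ex:both}
On $\TT^3$ with angles $s,x,y$, let
$$\alpha=ds-\sin s\,dx,\qquad X=\partial_s,\qquad\sigma=(2+\cos s)\,dx\wedge dy.$$
Then $\beta=\cos s\,dx$ is not exact on the leaf $s=0$, so $c_\F\neq0$. The leaves $s=0$ and $s=\pi$ are homologous and have different areas, so $\sigma_\F\neq0$. Nevertheless $\rho=-dy$ and $\eta=2\,dx\wedge dy$ give an extension of order two.
\end{example}

\begin{remark}
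By (\ref{eq:gauge}), the class $[\rho]\in H^1(Z)$ is an invariant of the extension. For the structures $(t^k+\varepsilon t^{2k-1})\,\partial_t\wedge\partial_s$ on $\SSS^1\times\RR$, it determines $\varepsilon$. So the order $2k-1$ in Corollary \ref{cor:jet} is optimal.
\end{remark}

\section{Obstructions associated to the holonomy of a solution}\label{sec:holonomy}

For an interval $I$ with coordinate $s$, let
$$\g_m=\bigoplus_{a\in A\cup\{0\}}C^\infty(I)\,p^a,\qquad[up^a,vp^{\tilde a}]=(\tilde a\,u_sv-a\,uv_s)\,p^{a+\tilde a-1},$$
where negative powers of $p$ are set equal to zero. This is a subquotient of the Poisson algebra of the $(s,p)$-half-plane. The summand $\mathfrak z=C^\infty(I)p^0$ is central. A bracket of $\ell$ elements involves only exponents $a\leq1-\ell/m$, so $\g_m/\mathfrak z$ is nilpotent of step at most $m-1$.

\begin{lemma}\label{lem:connection}
Let $D$ be a solution. Let $j:S\times I\to Z$ be a smooth map such that each $j_s=j(\cdot,s)$ is tangent to $\F$ and $j_*\partial_s=e^fX$ for some function $f$. Then $\Theta=\sum_{a\in A}e^{-af}j_s^*\lambda_a\,p^a\in\Omega^1(S;\g_m)$ satisfies
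$$d\Theta+\tfrac12[\Theta,\Theta]=K,\qquad K=j_s^*(\sigma-\eta-\rho\wedge\beta)\in\Omega^2(S;\mathfrak z).$$
\end{lemma}

\begin{proof}
Let $\Theta_a=e^{-af}j_s^*\lambda_a$. From $j^*\alpha=e^fds$ we get $j_s^*\beta=d_Sf$. Hence
$$d_S\Theta_a=e^{-af}j_s^*(d_\F\lambda_a-a\beta\wedge\lambda_a),\qquad\partial_s\Theta_c=e^{(1-c)f}j_s^*\lambda_c'-cf_s\Theta_c.$$
The coefficient of $p^a$ in $\frac12[\Theta,\Theta]$ is $-\sum_{b+c=1+a}b\,\Theta_b\wedge\partial_s\Theta_c$. The terms containing $f_s$ cancel, because $\sum bc\,\Theta_b\wedge\Theta_c=0$ by antisymmetry. The claim now follows from (\ref{eq:E1}) and (\ref{eq:E2}).
\end{proof}

Since $\g_m$ is nilpotent, the Baker--Campbell--Hausdorff formula makes it a group, and the holonomy of $\Theta$ along a loop is given by finitely many iterated integrals. The curvature $K$ is central. So the usual formula for the variation of holonomy shows that the holonomy around the boundary of a disc is $\pm\int K$, with a sign fixed by conventions. In particular, holonomy defines a homomorphism from $\pi_1(S)$ to the group $\g_m/\mathfrak z$.

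\begin{theorem}\label{thm:reeb}
If $\dim Z=3$ and $\F$ has a Reeb component, then $(Z,\pi)$ has no extension of any order. In particular this is the case whenever $\dim Z=3$ and $\pi_1(Z)$ is finite.
\end{theorem}

\begin{proof}
An extension of order one gives one of order two, so suppose that we have a solution for some $k\geq2$. Let $N$ be a Reeb component and $\gamma_0$ a meridian of $\partial N$. The holonomy of $\F$ along $\gamma_0$ is trivial on the side of $N$. Pushing $\gamma_0$ along the orbits of $X$ therefore gives a map $j:\SSS^1\times I\to N$ as in Lemma \ref{lem:connection}, where $I$ is a compact interval with endpoint $0$.

For $s\neq0$ the curve $\gamma_s=j_s(\SSS^1)$ bounds a disc $\Delta_s$ in its leaf, and locally in $s$ the map $j$ extends over this disc. So $\pm\int_{\Delta_s}(\sigma-\eta-\rho\wedge\beta)$ is the value at $s$ of the $p^0$-component of the holonomy of $\Theta$ around $\SSS^1$. This is a smooth function on all of $I$, hence bounded.

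The forms $\eta$ and $\rho$ contribute bounded terms as well. Indeed $\eta$ is exact on $N$, so $\int_{\Delta_s}\eta$ is the integral of a fixed one-form over $\gamma_s$. Also $j_s^*\beta=d_Sf$ gives $\int_{\Delta_s}\rho\wedge\beta=-\int_{\SSS^1}f\,j_s^*\rho$. Thus the areas of the discs $\Delta_s$ are bounded.

On the other hand, the holonomy of $\F$ along a longitude gives a sequence $s_i\to0$ for which the discs $\Delta_{s_i}$ are nested in one leaf. The areas of the annuli between consecutive discs tend to the area of $\partial N$. This is a contradiction. The last assertion follows from Novikov's theorem \cite{Nov} that a codimension-one foliation of such a manifold has a Reeb component.
\end{proof}

\begin{theorem}\label{thm:hierarchy}
For every $k\geq3$ there is a closed five-dimensional $(Z,\pi)$, with compact leaves, which has an extension of order $k$ and none of lower order.
\end{theorem}

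\begin{proof}
Let $\mathfrak n$ be the free nilpotent Lie algebra of step $m-1$ on two generators $E_1,E_2$, and let $N$ be its simply connected group. The elements $\exp E_1$ and $\exp E_2$ generate a lattice $\Gamma$. By Gompf's theorem \cite{Gompf}, every finitely presented group is the fundamental group of a closed symplectic four-manifold. Let $(F,\sigma_0)$ be such a manifold with $\pi_1(F)=\Gamma$. Choose a map $F\to\Gamma\backslash N$ inducing this identification, and let $\theta\in\Omega^1(F;\mathfrak n)$ be the pullback of the Maurer--Cartan form.

Put $b=1-1/m$ and $I=\RR$. The assignment
$$E_1\mapsto\varepsilon p^b,\qquad E_2\mapsto\varepsilon\sin s\;p^b$$
defines a homomorphism $\mathfrak n\to\g_m/\mathfrak z$, which we regard as a linear map $\phi$ into the summands with $a\in A$. Let $\Lambda=\phi(\theta)$. Then $K=d\Lambda+\frac12[\Lambda,\Lambda]$ takes values in $\mathfrak z$. It is a $2\pi$-periodic family $K_s$ of two-forms on $F$, closed by the Bianchi identity and proportional to $\varepsilon^m$. For small $\varepsilon>0$ we set
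$$Z=F\times\SSS^1,\qquad\alpha=ds,\qquad X=\partial_s,\qquad\sigma=\sigma_0+K_s.$$
By construction $(\Lambda,0,\sigma_0)$ is a solution, so there is an extension of order $k$.

Let $Y=(\mathrm{ad}\,E_1)^{m-2}E_2$. The element $y=\exp Y$ of $\Gamma$ is central, and is an iterated commutator of $m-1$ generators. Together with $x=\exp E_1$ it defines a map of a torus $T$ to $F$. Its composition with $F\to\Gamma\backslash N$ is homotopic to the linear torus spanned by $E_1$ and $Y$. Therefore
$$\int_TK_s=[\phi E_1,\phi Y]=\varepsilon^m(-b)^{m-1}\frac{d^{m-1}}{ds^{m-1}}\sin s,$$
and $\int_{T\times\{s\}}\sigma$ is not constant.

Suppose that there is a solution with $m$ replaced by $\tilde m$, where $1\leq\tilde m<m$, for either sign of $\alpha$. Apply Lemma \ref{lem:connection} with $S=F$. The group $\g_{\tilde m}/\mathfrak z$ has step at most $m-2$, so the holonomy of $y$ is central. Hence the holonomy of $xyx^{-1}y^{-1}$ is trivial. Since $\beta=0$, this means that $\int_{T\times\{s\}}(\sigma-\eta)=0$ for all $s$. As $\eta$ is closed, $\int_{T\times\{s\}}\sigma$ is constant, a contradiction. Order one is excluded because order two is.
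\end{proof}

Together with Example \ref{ex:both}, this shows that every $k$ occurs as a least order.

\section{Extensions to closed manifolds}\label{sec:closed}

\begin{definition}
A \textbf{closed extension of order $k$} is a closed oriented Poisson manifold containing $Z$, which is symplectic away from $Z$ and is an extension of order $k$ near $Z$.
\end{definition}

\subsection{The case $\sigma_\F=0$}

As in \cite{FMM} and \cite{Cav}, we close up the two sides of $Z$ with symplectic manifolds. In dimension three these are supplied by a well-known combination of results of Eliashberg and Thurston. Below, a leafwise two-form on a three-manifold is called positive if it is a positive multiple of $\sigma$.

\begin{lemma}\label{lem:fill}
Let $\dim Z=3$, and let $\eta$ be a closed two-form with $\eta_\F$ positive. For any $p_0$, a compact symplectic manifold can be glued to the boundary of $(Z\times[p_0,\infty),\eta+d(p\alpha))$ so as to leave no boundary.
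\end{lemma}

\begin{proof}
Unless $\F$ is the foliation of $\SSS^2\times\SSS^1$ by spheres, $T\F$ is a $C^0$-limit of positive contact structures and of negative ones \cite{ET}. We may assume that $\eta$ is positive on them. By \cite[Theorem 1.3]{El}, a closed two-form that is positive on a contact structure extends to a compact symplectic manifold whose boundary has the orientation opposite to the contact one. So $(Z,\eta)$ bounds a compact symplectic manifold with either orientation. For the foliation by spheres the same conclusion is a case of \cite[Theorem 3.1]{El}, which fills every symplectic surface bundle over $\SSS^1$. The gluing is possible because a symplectic form near a hypersurface is determined by its pullback and the orientation.
\end{proof}

\begin{theorem}\label{thm:closed1}
If $\sigma_\F=0$, then $Z\times\SSS^1$ carries a closed extension of every even order. If moreover $\dim Z=3$, there is a closed extension of every order $k\geq2$.
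\end{theorem}

\begin{proof}
Let $\eta$ be closed, with $\eta_\F=\sigma$. The form $\omega=\eta+d(p\alpha)$ satisfies $\omega^n=n\,dp\wedge\alpha\wedge\eta^{n-1}$, so it is symplectic on all of $Z\times\RR$. It is also the form $\omega_D$ of the solution $D=(0,0,\eta)$. If $k$ is even, the map $p=t^{-m}$ glues the two sides of $Z\times\{|t|<1\}$ to the two ends of $Z\times\RR$, and the result is $Z\times\SSS^1$. If $k$ is odd, it identifies each side with the end $p\to+\infty$, and we use Lemma \ref{lem:fill} twice. The result is orientable because $Z$ separates it into two symplectic manifolds.
\end{proof}

\subsection{The case $c_\F=0$ in dimension three}

For the rest of this section $\dim Z=3$. We write $\equiv$ for equality of leafwise two-forms modulo restrictions of closed forms. These include all $d_\F$-exact forms. We will use Sullivan's theorem \cite{Sul}: if every leaf meets a closed transversal, then some closed two-form is positive on the leaves.

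\begin{lemma}\label{lem:three}
Let $\lambda$ be a leafwise one-form with $d_\F\lambda=0$, and assume that $\beta=0$ on its support. If $\sigma+\frac12\lambda\wedge\lambda'$ is positive and $\equiv0$, then there is a closed extension of order three.
\end{lemma}

\begin{proof}
Let $\eta$ be closed with $\eta_\F=\sigma+\frac12\lambda\wedge\lambda'$. Then $(p^{1/2}\lambda,0,\eta)$ is a solution for $k=3$. Choose a smooth function $q_0$ that vanishes for $p\leq-1$, equals $\sqrt p$ for $p\geq1$, and satisfies $0\leq(q_0^2)_p\leq1$. On the side $\pm t>0$ put $q(p)=\pm\sqrt L\,q_0(p/L)$, and continue the extension to all $p\in\RR$ by the form $\eta+d(p\alpha+q\lambda)$. This form is symplectic wherever (\ref{eq:restricted}), computed for $\Lambda=q\lambda$, is nonzero. That expression is
$$\eta_\F-qq_p\,\lambda\wedge\lambda'-q_p\,\lambda\wedge\iota_X\eta.$$
The first two terms form a convex combination of $\eta_\F$ and $\sigma$, and the third tends to zero uniformly as $L\to\infty$. For $p\leq-L$ we have $q=0$, and Lemma \ref{lem:fill} closes up each side.
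\end{proof}

The next result makes no assumption on either obstruction class.

\begin{proposition}\label{prop:handle}
Suppose that all leaves of $\F$ are dense, and that some leaf contains a compact surface $\Sigma$ of genus one, with connected boundary, on which the holonomy of $\F$ is trivial. Then, for every $\sigma$, there is a closed extension of order three.
\end{proposition}

\begin{proof}
The surface has a foliated product neighborhood $\Sigma\times I$, with $I$ an open interval, on which we may take $\alpha=ds$ and $X=\partial_s$. Thom forms of two curves that meet once give closed one-forms $u,v$, supported in the interior of $\Sigma$, with $u\wedge v\geq0$ and $\int_\Sigma u\wedge v=1$.

Choose a closed form $\eta_0$ for which $(\eta_0)_\F-\sigma$ is positive. We move this difference into $\Sigma\times I$, following Haefliger \cite{Hae}. In a flow box, two compactly supported leafwise two-forms with the same integral over each plaque differ by a $d_\F$-exact form. Since the leaves are dense, a small flow box around any point is connected to $\Sigma\times I$ by a chain of flow boxes. A partition of unity therefore gives a compactly supported function $w\geq0$ on $I$ with
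$$\sigma+w(s)\,u\wedge v\equiv0.$$
Let $\vartheta'=2w$, and let $\chi\in C_c^\infty(I)$ equal $1$ on the support of $w$. The form $\lambda=\chi\,(\cos\vartheta\;u+\sin\vartheta\;v)$ has $\frac12\lambda\wedge\lambda'=w\,u\wedge v$, and Lemma \ref{lem:three} applies.
\end{proof}

\begin{theorem}\label{thm:closed2}
Let $\dim Z=3$ and $c_\F=0$. If the leaves are spheres whose areas are not all equal, there is no extension of any order. In every other case there is a closed extension, of order four if the leaves are planes and of order three otherwise.
\end{theorem}

By Corollary \ref{cor:two}, order three cannot be lowered when $\sigma_\F\neq0$.

\begin{proof}
Take $\alpha$ closed, so that $\beta=0$. Let $\ZZ^r$ be its group of periods. If $r=1$, the leaves are the fibers of a fibration over $\SSS^1$. If $r\geq2$, they are dense. The case of spheres follows from Corollary \ref{cor:rigid} and Theorem \ref{thm:closed1}.

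\emph{Compact leaves of positive genus.} Write $Z$ as the mapping torus of $\varphi:F\to F$, with $\alpha=ds$, $X=\partial_s$ and $s\in\RR/\ZZ$. Let $\sigma_s$ be the area form on the fiber over $s$, and arrange that its area $\mathcal A(s)$ is maximal at $s=0$. A leafwise closed one-form is a path of closed one-forms on $F$ that is equivariant: $\lambda(s+1)=\varphi^*\lambda(s)$.

There is an equivariant path with $\int_F\lambda\wedge\lambda'>0$. To see this, choose an equivariant path $\kappa(s)$ of nonzero classes in $H^1(F)$, and an equivariant path $J_s$ of complex structures compatible with the cup product. For a large integer $L$, any equivariant representatives of $\exp(2\pi LsJ_s)\kappa(s)$ will do. We can arrange that $\lambda(0)=u$, where $u+iv$ is holomorphic for some complex structure on $F$.

Along the circle $\cos\vartheta\,u+\sin\vartheta\,v$, the form $\lambda\wedge\partial_\vartheta\lambda=u\wedge v$ is nonnegative and has positive integral. Insert one turn of this circle in each period, and round off the two corners. This preserves the inequality $\int_F\lambda\wedge\lambda'>0$, which is open, and convex in $\lambda'$. Halfway through that turn, insert $N$ further turns. One period now consists of an arc independent of $N$, followed by $N$ turns. By compactness there is a constant $C>0$ such that, on the arc,
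\begin{equation}\label{eq:arc}
\lambda\wedge\lambda'\geq-C\Big(\int_F\lambda\wedge\lambda'\Big)\sigma_s\qquad\text{for all }s\in[0,1].
\end{equation}
This inequality is unaffected by rescaling or reparametrizing the path.

Multiply the path by a constant and reparametrize it, so that one period takes time one, the arc starts at $s=0$, and
$$\tfrac12\int_F\lambda\wedge\lambda'=\mathcal A(0)+\frac1{2C}-\mathcal A(s).$$
The constant is determined by integrating this equation over a period. Then $\sigma+\frac12\lambda\wedge\lambda'$ has the same integral over every leaf, so it is $\equiv0$. It is positive along the $N$ turns. As $N\to\infty$, the time interval occupied by the arc shrinks to $0$. For large $N$ the right side above is thus less than $1/C$ on that interval, and (\ref{eq:arc}) gives positivity there too. Lemma \ref{lem:three} applies.

\emph{Dense leaves.} Let $\hat Z\to Z$ be the $\ZZ^r$-covering defined by the periods of $\alpha$. Approximate $\alpha$ by a closed form $\theta$ with rational periods that is exact on $\hat Z$. Its kernel defines a fibration over $\SSS^1$ with connected fiber $F$. Each orbit of $X$ in $\hat Z$ meets each level set of a primitive of $\alpha$, or of $\theta$, exactly once. So these level sets are connected and mutually diffeomorphic. Thus every leaf of $\F$ is diffeomorphic to a connected $\ZZ^{r-1}$-covering of $F$, and has one or two ends.

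If $F$ has genus at least two, the fundamental group of a leaf is not abelian. The leaf is then neither a plane nor a cylinder, so it has positive genus. Since $\F$ has no holonomy, Proposition \ref{prop:handle} applies.

Otherwise $F$ is a torus and, since $b_1(Z)\geq2$, the monodromy is unipotent. So $Z$ is a principal circle bundle over $\TT^2$. Either $r=2$ and, for a suitable bundle structure, $[\alpha]$ comes from $\TT^2$; or $r=3$ and $Z=\TT^3$. By the theorem of Laudenbach and Blank \cite{LB}, cohomologous nonsingular closed one-forms on a closed three-manifold are isotopic. So we may assume that $\alpha$ is linear.

\emph{Cylinders ($r=2$).} Here $\alpha=dy-\gamma\,dx$ with $\gamma$ irrational. Let $u$ be a connection form with $du=e\,dx\wedge dy$, where $e$ is a constant, and let $X$ be the horizontal lift of $\partial_y$. Then $d_\F u=0$ and $u'=-e\,dx$. The circle action is tangent to the leaves, so averaging gives $\sigma\equiv f(x,y)\,u\wedge dx$.

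Let $f_1$ be the sum of the Fourier modes $(\ell_1,\ell_2)$ of $f$ with $|\ell_1+\gamma\ell_2|<1$ and $|\ell_2|>N$. On the other nonzero modes, $|\ell_1+\gamma\ell_2|$ is bounded below. So $f-f_1$ is a constant plus the derivative of a smooth function along $\partial_x+\gamma\partial_y$. As $u\wedge dx$ is closed, we get $\sigma\equiv f_1\,u\wedge dx$.

Solve $\partial_yg=-2f_1$ on $\TT^2$, and put $\lambda=\varepsilon u+\varepsilon^{-1}g\,dx$. Then $d_\F\lambda=0$ and
$$\sigma+\tfrac12\lambda\wedge\lambda'=\sigma-\big(f_1+\tfrac12e\varepsilon^2\big)\,u\wedge dx\equiv0.$$
Since $f_1\to0$ uniformly as $N\to\infty$, this form is positive for large $N$ and small $\varepsilon$. Lemma \ref{lem:three} applies.

\emph{Planes ($r=3$).} Take $X$ constant, fix a constant metric on $T\F$ with area form $\mathrm{vol}$, and write $\sigma=f\,\mathrm{vol}$. For $\ell\in\ZZ^3\setminus\{0\}$, let $\bar\ell\neq0$ be the leafwise part of the one-form $\ell\cdot dx$. Since $\sum|\ell|^{-4}<\infty$, the Borel--Cantelli lemma gives a constant leafwise unit covector $u$ with
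\begin{equation}\label{eq:BC}
|u\wedge\bar\ell|\geq|\ell|^{-4}|\bar\ell|\qquad\text{for all but finitely many }\ell.
\end{equation}
Let $f_1$ be the sum of the Fourier modes of $f$ with $|\bar\ell|<1$ and $|\ell|>N$. As before, $\sigma\equiv f_1\,\mathrm{vol}$. For large $N$ these modes satisfy (\ref{eq:BC}) and $|\ell\cdot X|\geq1$.

The forms $v_\ell=e^{i\ell\cdot x}\,\bar\ell/|\bar\ell|$ are leafwise closed, and $v_\ell'=i(\ell\cdot X)v_\ell$. Hence a combination of them with rapidly decreasing coefficients is a smooth real form $v$ with
$$d_\F v=0,\qquad\tfrac23\,u\wedge v'=-f_1\,\mathrm{vol}.$$
Let $\eta$ be closed with $\eta_\F=\sigma-f_1\,\mathrm{vol}$, and let $\Lambda=p^{2/3}u+p^{1/3}v$. Since $u'=0$, the triple $(\Lambda,0,\eta)$ is a solution for $k=4$.

To close it up, fix a function $\chi$ that vanishes near $0$ and equals $1$ outside $[-1,1]$, and replace $\Lambda$ by $\chi(p/L)\Lambda$ on $Z\times\RR$. Then (\ref{eq:restricted}) differs from $\sigma$ by at most $C_1\sup|f_1|+C_2L^{-1/3}$, where $C_1$ depends only on $\chi$, and $C_2$ is independent of $L$. Choosing first $N$ and then $L$ large gives a symplectic form on $Z\times\RR$. Gluing by $p=t^{-3}$ gives a closed extension on $Z\times\SSS^1$.
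\end{proof}

\section{Comparison with hypersurface algebroids}\label{sec:HS}

A hypersurface algebroid of order $k$ is a Lie algebroid that is spanned near $Z$, in suitable local coordinates, by $z^k\partial_z,\partial_{x_2},\dots,\partial_{x_{2n}}$, and is the tangent bundle elsewhere. A symplectic form on it gives an extension of order $k$. Its top residue is a nowhere vanishing one-form on $Z$ that is closed with respect to a flat connection \cite[Lemma 5.1 and Section 8]{BW}. Not every extension arises in this way.

\begin{example}
The unit tangent bundle of the hyperbolic $(2,3,7)$-orbifold is a homology sphere. The weak stable foliation of its geodesic flow has dense leaves, so by Sullivan's theorem it has a leafwise area form with $\sigma_\F=0$. Theorem \ref{thm:closed1} gives closed extensions of all orders $k\geq2$. None of them comes from a hypersurface algebroid: on a homology sphere every flat line bundle is trivial, and every closed one-form has a zero.
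\end{example}

Bischoff and Witte ask whether the hypersurface of a compact symplectic hypersurface algebroid can fail to be a mapping torus \cite[Question 8.1]{BW}. It can.

\begin{proposition}
There is a closed three-manifold $Z$ that does not fiber over $\SSS^1$, such that $Z\times\SSS^1$ carries a symplectic hypersurface algebroid of order two with hypersurface $Z$.
\end{proposition}

\begin{proof}
Let $Z_0$ be the mapping torus of a hyperbolic matrix in $SL_2(\ZZ)$ with eigenvalues $e^{\pm\kappa}$. In terms of an eigencoordinate $x$ on the fiber and the coordinate $s$ on the base, the form $\alpha=e^{\kappa s}dx$ defines a foliation of $Z_0$ with dense leaves. It satisfies $d\alpha=\beta\wedge\alpha$ with $\beta=\kappa\,ds$ closed.

A simple closed linear curve $\gamma$ in a fiber is transverse to this foliation. It has infinite order in $\pi_1(Z_0)$ and finite order in $H_1(Z_0)$. Rescale $\alpha$ so that it equals $dx$ near $\gamma$. This changes $\beta$ by an exact form, and makes it vanish near $\gamma$. Replace a neighborhood $D^2\times\SSS^1$ of $\gamma$, foliated by discs, by $\Sigma\times\SSS^1$, where $\Sigma$ has genus one and connected boundary. Call the result $Z$. The forms $\alpha$ and $\beta$ extend to $Z$, and every leaf meets a closed transversal. So there is a closed two-form $\eta$ that is positive on the leaves.

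By Theorem \ref{thm:closed1}, $\omega=\eta+d(\alpha/t)$ gives a closed extension on $Z\times\SSS^1$. Locally $\beta=df$, and $\alpha_0=e^{-f}\alpha$ is closed. With $z=te^{-f}$ we have
$$\omega=\eta-\frac{dz}{z^2}\wedge\alpha_0.$$
The local functions $z$ differ by constant factors. Hence the vector fields $V$ for which $z^2$ divides $V(z)$ form a hypersurface algebroid, and $\omega$ is a symplectic form on it.

The torus $\partial\Sigma\times\SSS^1$ is incompressible in the exterior of $\gamma$. Indeed, a compressing curve would have to be the meridian. This would give a sphere in $Z_0$ meeting $\gamma$ once, although $\gamma$ is torsion in homology. So $\pi_1(\Sigma)\times\ZZ$ injects into $\pi_1(Z)$. The meridian bounds $\Sigma$, so the generator of the factor $\ZZ$ is still torsion in $H_1(Z)$. If $Z$ fibered over $\SSS^1$, the fundamental group of the fiber would therefore contain $[\pi_1(\Sigma),\pi_1(\Sigma)]\times\ZZ$. This is impossible, since nontrivial elements of an orientable surface group have abelian centralizers.
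\end{proof}

\begin{thebibliography}{99}

\bibitem{BPW} F. Bischoff, \'A. del Pino and A. Witte, \emph{Jets of foliations and $b^k$-algebroids}, preprint (2023).

\bibitem{BW} F. Bischoff and A. Witte, \emph{Polynomial degeneration and the Poisson geometry of truncated polynomials}, arXiv:2602.14341.

\bibitem{Cav} G. R. Cavalcanti, \emph{Examples and counter-examples of log-symplectic manifolds}, J. Topol. 10 (2017).

\bibitem{El} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004), 277--293.

\bibitem{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{FMM} P. Frejlich, D. Mart\'inez Torres and E. Miranda, \emph{A note on the symplectic topology of $b$-manifolds}, J. Symplectic Geom. 15 (2017); arXiv:1312.7329.

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

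\bibitem{Gotay} M. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{GL} M. Gualtieri and S. Li, \emph{Symplectic groupoids of log symplectic manifolds}, Int. Math. Res. Not. (2014); arXiv:1206.3674.

\bibitem{GMP1} V. Guillemin, E. Miranda and A. R. Pires, \emph{Codimension one symplectic foliations and regular Poisson structures}, Bull. Braz. Math. Soc. 42 (2011); arXiv:1009.1175.

\bibitem{GMP} V. Guillemin, E. Miranda and A. R. Pires, \emph{Symplectic and Poisson geometry on $b$-manifolds}, Adv. Math. 264 (2014).

\bibitem{Hae} A. Haefliger, \emph{Some remarks on foliations with minimal leaves}, J. Differential Geom. 15 (1980).

\bibitem{LB} F. Laudenbach and S. Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. 54 (1979).

\bibitem{Nov} S. P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. 14 (1965).

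\bibitem{Radko} O. Radko, \emph{A classification of topologically stable Poisson structures on a compact oriented surface}, J. Symplectic Geom. 1 (2002).

\bibitem{Scott} G. Scott, \emph{The geometry of $b^k$ manifolds}, J. Symplectic Geom. 14 (2016).

\bibitem{Sul} D. Sullivan, \emph{A homological characterization of foliations consisting of minimal surfaces}, Comment. Math. Helv. 54 (1979).

\bibitem{Vor} Y. Vorobjev, \emph{Coupling tensors and Poisson geometry near a single symplectic leaf}, Banach Center Publ. 54 (2001).

\end{thebibliography}

\end{document}
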